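\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Orthogoval affine and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of an affine or projective space on the same point set are
\emph{orthogoval} if no three points are collinear in both. Such pairs are
known for the projective planes $\PG(2,q)$ and for the affine planes $\AG(2,q)$
of even order, but no affine example is known among planes of odd order
greater than $3$. We solve the existence problem over every finite field in
all but finitely many dimensions: there is an orthogoval pair of copies of
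$\AG(n,q)$ for every $n\ge 4$, and of $\PG(n,q)$ for every $n\ge 17$. We also
construct more than $q^{2\lfloor n/6\rfloor}$ mutually orthogoval copies of
$\AG(n,q)$ for every $n\ge 30$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be the affine space $\AG(n,q)$ or the projective space
$\PG(n,q)$, where $n\ge2$. A \emph{collinear triple} consists of three
distinct points on a line. A permutation $\pi$ of $\Sigma$ \emph{destroys}
such a triple if the three images are not collinear, and $\pi$ is
\emph{line-destroying} if it destroys every collinear triple. This happens
exactly when the lines of $\Sigma$ and their images under $\pi$ form two
copies of $\Sigma$ in which a line of one meets a line of the other in at most
two points. We call such copies \emph{orthogoval}, a term introduced for planes
by Colbourn, Ingalls, Jedwab, Saaltink, Smith, and Stevens in~\cite{six}. The
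basic problem is to decide which spaces $\Sigma$ have a line-destroying
permutation.

For $\PG(2,q)$ one always exists. This has been discovered several times
(see~\cite{six} for the history), and Raaphorst, Moura, and Stevens used it
in~\cite{rms} to construct covering arrays. The affine case is harder.
The authors of~\cite{six} constructed orthogoval pairs of copies of $\AG(2,q)$
for all even $q$, and sets of three or seven mutually orthogoval copies for
certain $q$, but $q=3$ was the only odd order for which they knew an example.

In higher dimensions, the spaces $\PG(n,2)$ and $\AG(n,3)$ are covered by
Teirlinck's theorem~\cite{teir} that two Steiner triple systems of the same
order $v\ge7$ can be made disjoint. In $\AG(n,3)$ the collinear triples are the
nonconstant three-term arithmetic progressions, and an algebraic construction
was given by Elkies and Swaminathan in~\cite{es}. For even $n$, inversion in
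$\FF_{q^{n+1}}$ is line-destroying on $\PG(n,q)$ (see~\cite{fkmp} and
Lemma~\ref{lem:inv}). Higher-dimensional orthogoval spaces have also been
studied by Saaltink and Stevens, in work that we were unable to consult. As we
recall it, their examples are affine spaces of even order and projective spaces
of even dimension, and we claim no novelty for the existence of a pair in those
cases.

Examples can be combined by the following analogue of Hegarty's extension lemma
for arithmetic progressions~\cite{heg}. It will be important that the
permutations of the fibers can be chosen independently.

\begin{lemma}\label{lem:ext}
Let $U$ and $U'$ be vector spaces over $\FF_q$. Let $F$ be a line-destroying
permutation of $U$, and for each $s\in U$ let $H_s$ be a line-destroying
permutation of $U'$. Then $(s,\omega)\mapsto(F(s),H_s(\omega))$ is a
line-destroying permutation of $U\times U'$.
\end{lemma}

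\begin{proof}
The projection of a collinear triple to $U$ is either a collinear triple or a
single point $s$. In the first case the three images project to three
noncollinear points. In the second case the triple is destroyed by $H_s$.
\end{proof}

To our knowledge, the existence problem has remained open for affine spaces of
odd order $q\ge5$ and for projective spaces of odd dimension and order
$q\ge3$. We solve it outside a finite list of dimensions that does not depend
on $q$.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power.
\begin{enumerate}
\item[(a)] If $n\ge4$, then $\AG(n,q)$ has a line-destroying permutation.
\item[(b)] If $n\ge2$ is even or $n\ge17$, then $\PG(n,q)$ has a
line-destroying permutation.
\item[(c)] If $k$ is a positive integer and $6k\le n\le7k$, then there are
$q^{2k}+q^k+1$ mutually orthogoval copies of $\AG(n,q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
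For $q\ge3$, let $M(n,q)$ be the largest number of mutually orthogoval copies
of $\AG(n,q)$. The lines joining two fixed points in the different copies are
disjoint away from those points, which bounds $M(n,q)$ from above. For
$n\ge30$, part (c) applies with $k=\lfloor n/6\rfloor$, so
\[
q^{2\lfloor n/6\rfloor}<M(n,q)\le\frac{q^n-2}{q-2}.
\]
In particular, $\log M(n,q)$ has order $n\log q$, uniformly in $q$.
\end{remark}

We obtain (a) by composing two quadratic shears. A collinear triple that
survives both shears gives a fixed point of a map on a smaller projective
space, and we choose the shears so that this map has no fixed point. For (b),
we combine (a) with inversion to get a permutation whose surviving triples all
meet one $8$-dimensional subspace, and then we move the points of that subspace
by transpositions. The technique of correcting an inversion map by
transpositions is used for arithmetic progressions in~\cite{es}. For (c), we
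build the shears from the quadratic Cremona transformation, which gives the
orthogoval projective planes of~\cite{six}. The small dimensions that we do not
settle are listed in Section~\ref{sec:rest}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Vector spaces are over $\FF_q$. We write $\langle x\rangle$ for the span of a
vector $x$, and $\PP(X)$ for the projective space of one-dimensional subspaces
of $X$. A triple of vectors $(x_0,x_1,x_2)$ \emph{has ratio $\alpha$} if
$x_2=(1-\alpha)x_0+\alpha x_1$. Three distinct vectors are collinear, as points
of affine space, if and only if they have some ratio
$\alpha\in\FF_q\setminus\{0,1\}$.

A \emph{quadratic map} $Q:X\to Y$ is a map whose coordinates are quadratic
forms. It is \emph{anisotropic} if $Q(x)\ne0$ for all $x\ne0$. If
$(x_0,x_1,x_2)$ has ratio $\alpha$, then expanding
$Q(x_0+\alpha(x_1-x_0))$ gives
\begin{equation}\label{eq:quad}
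Q(x_2)-(1-\alpha)Q(x_0)-\alpha Q(x_1)=(\alpha^2-\alpha)\,Q(x_1-x_0).
\end{equation}
This identity holds in every characteristic.

\subsection{The Affine Case}\label{sec:affine}

Let $n\ge4$, and put $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$,
$X=\FF_q^a$, and $Y=\FF_q^b$. We first choose the two quadratic maps.

\begin{lemma}\label{lem:QR}
There are anisotropic quadratic maps $Q:X\to Y$ and $R:Y\to X$ such that
$R(Q(d))\notin\langle d\rangle$ for every nonzero $d\in X$.
\end{lemma}

\begin{proof}
If $b=a$, let $Q$ and $R_0$ both be coordinatewise squaring. If $b=a+1$, choose
an anisotropic binary quadratic form $N$, such as the norm form of
$\FF_{q^2}$, and put
\[
Q(x)=(x_1^2,\dots,x_a^2,0),\qquad
R_0(y)=\big(N(y_1,y_{a+1}),y_2^2,\dots,y_a^2\big).
\]
In both cases $Q$ and $R_0$ are anisotropic. Hence each $A\in\GL(X)$ defines a
map
\[
T_A:\PP(X)\to\PP(X),\qquad \langle d\rangle\mapsto\langle AR_0(Q(d))\rangle.
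\]
If $A$ is chosen uniformly at random, then the image of each point is uniformly
distributed on $\PP(X)$. The average number of fixed points of $T_A$ is
therefore exactly $1$. When $A$ is the identity, $T_A$ fixes each of the
$a\ge2$ coordinate points. So some $T_A$ has no fixed point, and we take
$R=AR_0$.
\end{proof}

With these maps, define $F:X\times Y\to X\times Y$ by
\begin{equation}\label{eq:F}
F(x,y)=(u,v),\qquad\text{where}\quad v=y+Q(x),\quad u=x+R(v).
\end{equation}
This is a two-round Feistel map, in the language of cryptography. It is a
permutation, since $x=u-R(v)$ and $y=v-Q(x)$, and it fixes $0$. The next lemma
proves Theorem~\ref{thm:main}(a).

\begin{lemma}\label{lem:affine}
The permutation $F$ is line-destroying.
\end{lemma}

\begin{proof}
Suppose that three distinct points $(x_i,y_i)$, $i=0,1,2$, have ratio $\alpha$,
and that their images $(u_i,v_i)$ have ratio $\beta$. Then
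$\alpha,\beta\notin\{0,1\}$. Put $d=x_1-x_0$ and $e=v_1-v_0$. A point $(x,y)$
is determined by $x$ and $v$, so $(d,e)\ne(0,0)$.

Since the $x_i$ and the $y_i$ have ratio $\alpha$, the relation
$v_i=y_i+Q(x_i)$ and~\eqref{eq:quad} give
\begin{equation}\label{eq:e}
(\beta-\alpha)e=v_2-(1-\alpha)v_0-\alpha v_1=(\alpha^2-\alpha)Q(d).
\end{equation}
Since the $u_i$ and the $v_i$ have ratio $\beta$, the relation
$x_i=u_i-R(v_i)$ gives
\begin{equation}\label{eq:d}
(\alpha-\beta)d=x_2-(1-\beta)x_0-\beta x_1=(\beta-\beta^2)R(e).
\end{equation}
If $\alpha=\beta$, then $Q(d)=0$ and $R(e)=0$, whence $(d,e)=(0,0)$. Thus
$\alpha\ne\beta$. Now~\eqref{eq:e} shows that $d=0$ if and only if $e=0$, so
both are nonzero. We have $\langle Q(d)\rangle=\langle e\rangle$
by~\eqref{eq:e} and $\langle R(e)\rangle=\langle d\rangle$ by~\eqref{eq:d}.
Hence $R(Q(d))\in\langle d\rangle$, contrary to Lemma~\ref{lem:QR}.
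\end{proof}

\subsection{Exchanging the Origin with a Point at Infinity}\label{sec:gadget}

In the projective case we will send a point at infinity to the origin of an
affine space, and send the origin to a point at infinity. The following lemma
supplies an affine permutation for which this exchange leaves no surviving
triple.

\begin{lemma}\label{lem:gadget}
Let $W=\FF_q^9$, and let $P,P'$ be one-dimensional subspaces of $W$. There is a
line-destroying permutation $G$ of $W$, with $G(0)=0$, that has the following
properties.
\begin{enumerate}
\item[(i)] If $w_1,w_2$ are distinct and nonzero and $w_2-w_1\in P$, then
$G(w_1)$ and $G(w_2)$ are linearly independent.
\item[(ii)] If $w_1,w_2$ are distinct, nonzero, and linearly dependent, then
$G(w_2)-G(w_1)\notin P'$.
\item[(iii)] If $w\in P$ is nonzero, then $G(w)\notin P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may compose $G$ on either side with an invertible linear map, so it is
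enough to treat one pair $(P,P')$.

Take $X=Y=\FF_q^2$, with $Q,R,F$ as in Section~\ref{sec:affine}. Write
$W=(X\times Y)\times\FF_q^5$. By Lemma~\ref{lem:affine}, there is a
line-destroying permutation $H$ of $\FF_q^5$ with $H(0)=0$. Choose
\[
c\in\FF_q^5\setminus\{0\},\qquad e\in Y\setminus\{0\},\qquad
d\in X\setminus\langle R(e)\rangle,
\]
and let $P=\langle((0,e),0)\rangle$ and $P'=\langle((d,0),0)\rangle$. For
$s=(x,y)\in X\times Y$, put $v=y+Q(x)$ and define
\begin{equation}\label{eq:Hs}
H_s(\omega)=
\begin{cases}
tH(\omega)+c&\text{if $x\in\FF_q^*R(e)$ and $v=te$ with $t\in\FF_q^*$},\\
H\big(t^{-1}(\omega-c)\big)&\text{if $x=td$ with $t\in\FF_q^*$},\\
H(\omega)&\text{otherwise}.
\end{cases}
\end{equation}
The first two cases are disjoint by the choice of $d$. Each $H_s$ is obtained
from $H$ by composing with an invertible affine map, so it is line-destroying.
By Lemma~\ref{lem:ext}, so is
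\[
G(s,\omega)=(F(s),H_s(\omega)).
\]
Also $G(0)=0$, because $H_0=H$. To check the three properties, write
$w_i=(s_i,\omega_i)$, $s_i=(x_i,y_i)$, and $F(s_i)=(u_i,v_i)$.

(i) Here $x_1=x_2=x$, $\omega_1=\omega_2=\omega$, and
$v_2-v_1\in\FF_q^*e$. The vectors $G(w_1),G(w_2)$ are distinct and nonzero, so
if they are dependent, then $G(w_2)=\lambda G(w_1)$ with
$\lambda\notin\{0,1\}$. From $v_2=\lambda v_1$ we get $v_1=te$ and
$v_2=\lambda te$ for some $t\ne0$. The equation $u_2=\lambda u_1$ then reads
\[
x+\lambda^2t^2R(e)=\lambda x+\lambda t^2R(e),
\]
so $x=\lambda t^2R(e)$. Thus $s_1$ and $s_2$ both fall under the first case
of~\eqref{eq:Hs}. Comparing last components gives
$\lambda tH(\omega)+c=\lambda(tH(\omega)+c)$, that is, $c=\lambda c$. This is
impossible.

(ii) Here $w_2=\lambda w_1$ with $\lambda\notin\{0,1\}$. Suppose that
$G(w_2)-G(w_1)\in P'$. Then $v_1=v_2$, and hence
$x_2-x_1=u_2-u_1\in\FF_q^*d$. Since $x_2=\lambda x_1$, we get $x_1=td$ and
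$x_2=\lambda td$ for some $t\ne0$. Thus $s_1$ and $s_2$ both fall under the
second case of~\eqref{eq:Hs}. The last components of $G(w_1)$ and $G(w_2)$
agree and $H$ is injective, so
\[
t^{-1}(\omega_1-c)=(\lambda t)^{-1}(\lambda\omega_1-c).
\]
Again this forces $c=\lambda c$.

(iii) If $w=((0,te),0)$ with $t\ne0$, then the $Y$-component of $G(w)$ is
$te\ne0$. Hence $G(w)\notin P'$.
\end{proof}

\subsection{The Projective Case}\label{sec:proj}

We begin with the known case of even dimension (compare~\cite{fkmp}), which is
also needed for the odd dimensions.

\begin{lemma}\label{lem:inv}
Let $K=\FF_{q^m}$ with $m\ge3$ odd. Then
$\langle x\rangle\mapsto\langle x^{-1}\rangle$ is a line-destroying permutation
of $\PP(K)=\PG(m-1,q)$.
\end{lemma}

\begin{proof}
A collinear triple can be written as
$\langle x\rangle,\langle y\rangle,\langle x+y\rangle$, with $t=x/y\notin\FF_q$.
If its image is collinear, then $(x+y)^{-1}=\lambda x^{-1}+\mu y^{-1}$ for some
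$\lambda,\mu\in\FF_q$. Clearing denominators gives
\[
\mu t^2+(\lambda+\mu-1)t+\lambda=0.
\]
The three coefficients are not all zero, so $t$ has degree $2$ over $\FF_q$.
This cannot happen when $m$ is odd.
\end{proof}

Now let $n\ge17$ be odd. Put $K=\FF_{q^{n-8}}$ and $W=\FF_q^9$, so that
$\PG(n,q)=\PP(K\oplus W)$, and let $Z=\PP(W)$. Choose a nonzero vector $\hat z$
in each $z\in\PP(K)$. Every point outside $Z$ has a unique expression
\[
[z,w]=\langle(\hat z,w)\rangle,\qquad z\in\PP(K),\quad w\in W.
\]
We call $\{[z,w]:w\in W\}$ the \emph{fiber} over $z$. A two-dimensional
subspace of $K\oplus W$ meets $W$ in dimension $2$, $0$, or $1$, so every line
is of one of the following types.
\begin{enumerate}
\item[\textsf{(A)}] It lies in $Z$.
\item[\textsf{(B)}] It misses $Z$, and its points lie in distinct fibers, over
the points of a line of $\PP(K)$.
\item[\textsf{(C)}] It consists of a point $P\in Z$ and the points $[z,w]$, where
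$z$ is fixed and $w$ runs through a coset of $P$.
\end{enumerate}
In particular, a line that meets two different fibers misses $Z$ and has at
most one point in each fiber.

Since $n-8$ and $9$ are odd, Lemma~\ref{lem:inv} gives line-destroying
permutations $h$ of $\PP(K)$ and $g$ of $Z$. Since $n-8\ge9$, there is an
injective linear map $W\to K$. It induces an injection $\iota:Z\to\PP(K)$ that
preserves both collinearity and noncollinearity. For each $P\in Z$, let
$G_{\iota(P)}$ be the permutation given by Lemma~\ref{lem:gadget} for the pair
$(P,g(P))$. For $z\notin\iota(Z)$, let $G_z$ be any line-destroying permutation
of $W$. Define a permutation $f$ of $\PG(n,q)$ by
\[
f(P)=g(P)\quad(P\in Z),\qquad f([z,w])=[h(z),G_z(w)].
\]
Then $f$ destroys all collinear triples except possibly those with exactly one
point in $Z$: triples in $Z$ are destroyed by $g$, triples on lines of type
\textsf{(B)} by $h$, and triples in the fiber over $z$ by $G_z$.

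For $P\in Z$, call $O_P=[\iota(P),0]$ a \emph{marked} point. Each fiber has at
most one marked point. Let $\pi$ be obtained from $f$ by exchanging the images
of $P$ and $O_P$ for every $P\in Z$. Thus
\[
\pi(P)=[h(\iota(P)),0],\qquad \pi(O_P)=g(P),
\]
and $\pi$ agrees with $f$ at all other points. The next lemma completes the
proof of Theorem~\ref{thm:main}(b).

\begin{lemma}\label{lem:proj}
The permutation $\pi$ is line-destroying.
\end{lemma}

\begin{proof}
Let $T$ be a collinear triple. If $T$ contains no marked point and no point of
$Z$, then $\pi(T)=f(T)$ is not collinear. Otherwise we argue according to the
type of the line containing $T$.

\smallskip
\textsf{(A)} Here $T=\{P_0,P_1,P_2\}\subset Z$. The points $\iota(P_i)$ form a
collinear triple, so the points $h(\iota(P_i))$ are distinct and not collinear.
The points of $\pi(T)$ lie in the fibers over them, and so are not collinear.

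\smallskip
\textsf{(B)} If exactly one point of $T$ is marked, then $\pi(T)$ consists of a
point of $Z$ and two points in different fibers. If exactly two are marked,
then $\pi(T)$ consists of two points of $Z$ and a point outside $Z$. Neither
set is collinear. If $T=\{O_{P_0},O_{P_1},O_{P_2}\}$, then the $\iota(P_i)$ are
collinear, and hence so are the $P_i$. Therefore
$\pi(T)=\{g(P_0),g(P_1),g(P_2)\}$ is not collinear.

\smallskip
\textsf{(C)} Let the line meet the fiber over $z$. There are four
possibilities.
\begin{enumerate}
\item $T$ misses $Z$. Then $T$ contains a marked point $O_P$, so $z=\iota(P)$.
The other two points are $[z,w_1]$ and $[z,w_2]$, where $w_1,w_2$ are distinct,
nonzero, and dependent. The images are $g(P)$, $[h(z),G_z(w_1)]$, and
$[h(z),G_z(w_2)]$. They are collinear only if $G_z(w_2)-G_z(w_1)\in g(P)$,
which is excluded by Lemma~\ref{lem:gadget}(ii).

\item $T$ contains a point $P\in Z$, and $z\ne\iota(P)$. At least one of the
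other two points is unmarked, and its image lies in the fiber over $h(z)$. The
point $\pi(P)$ lies in a different fiber. The line through these two images
therefore misses $Z$ and has no further point in the fiber over $h(z)$. The
third image lies in $Z$ or in that fiber, so it is not on this line.

\item $T$ contains a point $P\in Z$, with $z=\iota(P)$ and $O_P\notin T$. The
other two points are $[z,w_1]$ and $[z,w_2]$, where $w_1,w_2$ are distinct and
nonzero and $w_2-w_1\in P$. The three images lie in the fiber over $h(z)$, with
coordinates $0$, $G_z(w_1)$, and $G_z(w_2)$. They are not collinear, by
Lemma~\ref{lem:gadget}(i).

\item $T=\{P,O_P,[z,w]\}$, with $z=\iota(P)$ and $w\in P$ nonzero. The images
are $[h(z),0]$, $g(P)$, and $[h(z),G_z(w)]$. They are collinear only if
$G_z(w)\in g(P)$, which is excluded by Lemma~\ref{lem:gadget}(iii).\qedhere
\end{enumerate}
\end{proof}

\subsection{Mutually Orthogoval Affine Spaces}\label{sec:many}

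We now prove Theorem~\ref{thm:main}(c). Let $6k\le n\le7k$, and put $r=q^k$ and
$L=\FF_{r^3}$. For $a\in L$, write $a^\#=a^{r+r^2}$. This is a product of two
$\FF_r$-linear functions of $a$, and $aa^\#$ is the norm of $a$ to $\FF_r$. In
particular,
\begin{equation}\label{eq:norm}
aa^\#\in\FF_r^*\qquad\text{for all }a\in L^*.
\end{equation}

Let $E$ be an $\FF_q$-subspace of $\FF_r$ of dimension $n-6k$. The map
$a\mapsto a^\#-a$ vanishes at both $0$ and $1$, so it omits some value
$c\in L$. Define a quadratic map
\[
C:E\times L\to L,\qquad C(\ell,a)=a^\#-\ell a-c\ell^2.
\]
It is anisotropic: we have $C(0,a)=a^\#$, while for $\ell\ne0$,
\[
C(\ell,a)=\ell^2\big((a/\ell)^\#-a/\ell-c\big)\ne0.
\]

Let $\nu_1,\dots,\nu_{r^2+r+1}$ represent the cosets of $\FF_r^*$ in $L^*$. For
each $i$, put $y_i=(1,\nu_i)\in L^2$, and define the $L$-linear form
$\delta_i:L^2\to L$ by $\delta_i(\xi,\eta)=\eta-\nu_i\xi$. Then
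$\delta_j(y_i)=\nu_i-\nu_j$. Identify $\AG(n,q)$ with $E\times L^2$, and set
\[
\phi_i(\ell,x)=\big(\ell,\;x+\nu_iC(\ell,\delta_i(x))\,y_i\big).
\]
This map preserves $\ell$ and $\delta_i(x)$, so it is a permutation. The
preimages of the lines under $\phi_i$ form a copy of $\AG(n,q)$. The following
lemma says that these $q^{2k}+q^k+1$ copies are mutually orthogoval.

\begin{lemma}\label{lem:many}
If $i\ne j$, then no three distinct points have collinear images under both
$\phi_i$ and $\phi_j$.
\end{lemma}

\begin{proof}
Suppose that the images of three distinct points $(\ell_t,x_t)$, $t=0,1,2$,
have ratio $\alpha$ under $\phi_i$ and ratio $\beta$ under $\phi_j$, where
$\alpha,\beta\in\FF_q\setminus\{0,1\}$. Put
\[
\ell=\ell_1-\ell_0,\qquad d=x_1-x_0,\qquad a=\delta_i(d),\qquad b=\delta_j(d).
\]
The forms $\delta_i,\delta_j$ are independent over $L$, so
$(\ell,a,b)\ne(0,0,0)$.

Because $\phi_i$ preserves the first coordinate and the value of $\delta_i$,
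the vectors $(\ell_t,\delta_i(x_t))$ have ratio $\alpha$. Likewise the vectors
$(\ell_t,\delta_j(x_t))$ have ratio $\beta$. Applying~\eqref{eq:quad} to $C$,
we obtain
\begin{align*}
x_2-x_0-\alpha d&=(\alpha-\alpha^2)\,\nu_iC(\ell,a)\,y_i,\\
x_2-x_0-\beta d&=(\beta-\beta^2)\,\nu_jC(\ell,b)\,y_j.
\end{align*}
Subtracting gives
\begin{equation}\label{eq:diff}
(\beta-\alpha)d=(\alpha-\alpha^2)\,\nu_iC(\ell,a)\,y_i
-(\beta-\beta^2)\,\nu_jC(\ell,b)\,y_j.
\end{equation}
If $\alpha=\beta$, then $C(\ell,a)=C(\ell,b)=0$, since $y_i,y_j$ are independent
over $L$. As $C$ is anisotropic, this gives $(\ell,a,b)=(0,0,0)$, a
contradiction.

So $\alpha\ne\beta$, and $\alpha\ell=\ell_2-\ell_0=\beta\ell$ forces $\ell=0$.
Put $\Delta=\nu_i-\nu_j\ne0$. Applying $\delta_j$ and $\delta_i$
to~\eqref{eq:diff} gives
\[
(\beta-\alpha)b=(\alpha-\alpha^2)\,\nu_i\Delta\,a^\#,\qquad
(\beta-\alpha)a=(\beta-\beta^2)\,\nu_j\Delta\,b^\#.
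\]
Thus $a=0$ if and only if $b=0$, so both are nonzero. Multiply the first
equation by $a$ and the second by $b$. By~\eqref{eq:norm}, the element
$ab/\Delta$ lies in both $\nu_i\FF_r^*$ and $\nu_j\FF_r^*$. These cosets are
disjoint, which is the desired contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Small Dimensions}\label{sec:rest}

For even $q$, the plane $\AG(2,q)$ is treated in~\cite{six}, and the additive
construction given there adapts to $\AG(3,q)$ as follows. The polynomial
$t^7+t$ vanishes at $0$ and $1$, so it omits some value $\gamma\in\FF_q^*$. Put
\[
S(x)=(x_1^2,x_2^2,x_3^2),\qquad A(x)=(x_2,x_3,x_2+\gamma x_1),\qquad
\psi=S+A.
\]
The map $\psi$ is additive. If $\psi(x)=0$, then $x_2=x_1^2$, $x_3=x_1^4$, and
$x_1(x_1^7+x_1+\gamma)=0$, so $x=0$. Hence $\psi$ is a permutation. For
$d\ne0$, the vectors $S(d)$ and $A(d)$ are nonzero, and they are independent,
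since $A(d)=tS(d)$ with $t\ne0$ would give $\psi(td)=0$. Therefore $\psi(d)$
and $\psi(\alpha d)=\alpha^2S(d)+\alpha A(d)$ are independent for
$\alpha\notin\{0,1\}$, and $\psi$ is line-destroying.

Together with Teirlinck's theorem, this leaves the existence problem open only
for $\AG(2,q)$ and $\AG(3,q)$ with $q\ge5$ odd, and for $\PG(n,q)$ with $q\ge3$
and $n\in\{3,5,7,9,11,13,15\}$. Our arguments do not decide these cases.

\end{document}
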